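\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Thin-thick decomposition and locally conical singularities]{Invariance of the thin-thick decomposition and locally conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birbrair, Fernandes and Grandjean showed that blow-spherical equivalence of definable isolated singularities preserves the homotopy type of the thin zone. We prove that every blow-spherical homeomorphism is isotopic to one that maps the thin zone onto the thin zone and the thick zone onto the thick zone. There is no restriction on the dimension, the singular locus, the embedding or the o-minimal structure. The link of the thin zone is preserved by definable equivalences, but not by arbitrary ones. We also prove that a normally embedded, locally metrically conical singularity is metrically conical, which answers a question left open by the same authors.
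\end{abstract}
\maketitle

\section{Introduction}

The thin-thick decomposition goes back to the work of Birbrair, Neumann and Pichon on normal complex surface germs \cite{BNP}. It separates the part of the surface which is essentially a metric cone from the part which shrinks faster than linearly. Birbrair, Fernandes and Grandjean \cite{BFG} carried it over to real isolated singularities definable in a polynomially bounded o-minimal structure. In polar coordinates, a punctured germ is closed up by its tangent link, and the resulting space is the spherical modification. A direction is simple if, near it, this space consists of finitely many manifolds having the tangent link as their common boundary. The thin zone is a horn around the non-simple directions, and the thick zone is the rest.

The main theorem of \cite{BFG} (Theorems 2.12 and 3.5 of the arXiv version, to which we refer throughout) compares two blow-spherically equivalent germs. It states that their thick zones are homeomorphic and that their punctured thin zones are homotopy equivalent. A homeomorphism of the thin zones is obtained only for normally embedded germs of dimension at most $5$, and the two zones are compared separately. The earlier preprint \cite{BFG0} treats definable equivalences, with a neighborhood of the non-simple directions in place of the horn. Blow-spherical equivalence has since been studied by Sampaio \cite{Sa} in connection with multiplicity and regularity. We know of no later improvement of the invariance theorem.

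We prove that a single blow-spherical homeomorphism matches the two decompositions, multiplicities included, and that it can be found in any prescribed isotopy class (Theorem \ref{thm:main}). In particular the thin zones are homeomorphic in every dimension. The singularities need not be isolated or normally embedded, the structure need not be polynomially bounded, and the given equivalence need not be definable. The main step is to recognize the thick zone, near the non-simple directions, as a collar whose fibers shrink to points. This uses the approximation of cell-like maps by homeomorphisms. We then adapt the classical uniqueness of collars \cite{Ar}.

One cannot ask in addition that the homeomorphism preserve the distance to the origin, or that it be definable. We determine exactly how the link of the thin zone can change (Corollary \ref{cor:links}), and an example of Milnor shows that it does change. For definable equivalences it does not (Proposition \ref{prop:def}).

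The last section concerns a question stated as open in the introduction of \cite{BFG}: is a singularity which is locally metrically conical, in the sense of Birbrair, Neumann and Pichon, metrically conical? It is shown there to be blow-spherically conical. Many obstructions to being metrically conical are known (see \cite{KM}), while the general conic structure theorem of Valette \cite[Theorem 3.4.1]{Va} gives a homeomorphism which is Lipschitz in one direction only. We prove that any definable germ is bi-Lipschitz equivalent to its tangent cone over each compact set of directions where it is definably conical (Theorem \ref{thm:lip}). This gives a positive answer for normally embedded germs (Corollary \ref{cor:question}). For other germs the directions must be taken in a normal embedding, since otherwise the answer is trivially negative. The gluing is modeled on Connelly's proof of the collar theorem \cite{Con}; see \cite{LV} for Lipschitz collars.

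\section{Topological Case}

We fix an o-minimal structure expanding the real field \cite{Co,vdD}. Let $X\subset\R^n$ be a closed definable set of dimension $d\geq1$ at $0$. For $V\subset S^{n-1}$ put $c(V)=\{tv \mid t\geq 0,\ v\in V\}$. The \emph{spherical modification} $\tX$ is the closure in $S^{n-1}\times[0,1]$ of
$$\{(x/|x|,|x|)\mid x\in X,\ 0<|x|\leq 1\}.$$
We write $r$ for the second coordinate. The \emph{tangent link} is $L_0X=\tX\cap\{r=0\}$, and the tangent cone is $T_0X=c(L_0X)$. Near the origin we identify $X\setminus0$ with $\tX\setminus L_0X$.

\begin{definition}
A \emph{blow-spherical homeomorphism} from $(X,0)$ to $(Y,0)$ is a homeomorphism $h$ between open neighborhoods of $L_0X$ in $\tX$ and of $L_0Y$ in $\tY$, such that $h(L_0X)=L_0Y$. It induces a homeomorphism of germs $(X,0)\to(Y,0)$.
\end{definition}

Let $J_m$ be the product of $\R^{d-1}$ with a union of $m\geq 1$ half-lines issuing from $0\in\R^2$. It consists of $m$ closed \emph{pages} attached along the \emph{spine} $\R^{d-1}\times0$.

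\begin{definition}
A direction $v\in L_0X$ is \emph{simple of multiplicity $m$} if the germ of the pair $(\tX,L_0X)$ at $v$ is homeomorphic to the germ of $(J_m,\R^{d-1}\times 0)$ at $0$. The set of simple directions is denoted by $L_G$, and $L_F=L_0X\setminus L_G$.
\end{definition}

\begin{remark}
The set $L_G$ is open in $L_0X$, and the multiplicity is locally constant on it. Both are preserved by blow-spherical homeomorphisms. In a triangulation of $(\tX,L_0X)$ the set $L_G$ is a union of open simplices, so $L_F$ is compact and definable. If $L_F$ is empty, the thin zone is $\{0\}$ and its invariance is trivial. From now on we assume $L_F\neq\emptyset$, which forces $d\geq2$.
\end{remark}

For $(u,t)\in\tX$ put $\delta(u,t)=\dist(u,c(L_F))$. This function is $1$-Lipschitz, and $L_F=\{\delta=r=0\}$. We need a form of Hardt triviality for $(\delta,r)$ which extends to $r=0$.

\begin{lemma}\label{lem:cyl}
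There are $s_0>0$, a continuous definable function $\eta_0$ on $(0,s_0)$ with $0<\eta_0(s)<s$, a compact polyhedron $P$ (possibly empty), and a continuous map
$$\Psi:P\times\{(s,t)\mid 0<s<s_0,\ 0\leq t\leq\eta_0(s)\}\to\tX$$
such that:
\begin{enumerate}
\item[(a)] $\delta(\Psi(p,s,t))=s$ and $r(\Psi(p,s,t))=t$;
\item[(b)] for $t>0$, the map $\Psi(\cdot,s,t)$ is a bijection from $P$ onto $\{\delta=s,\ r=t\}$;
\item[(c)] $|\Psi(p,s,t)-\Psi(p,s,0)|\leq s$;
\item[(d)] the sets $\{\delta\leq s,\ r=t\}$, for $0<s<s_0$ and $0<t\leq\eta_0(s)$, are all definably homeomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
First work in an o-minimal structure over an arbitrary real closed field. Consider a closed bounded definable set $Q$, a continuous definable function $r\geq0$ on $Q$, and an element $s>0$. Triangulate $Q$ so that $r$ is affine on each simplex \cite[Theorem 4.5]{Co}. Let $b>0$ be smaller than all positive values of $r$ at the vertices, and let $P=\{r=b\}$.

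In the simplex carrying a point $p\in P$, consider the face spanned by the vertices where $r=0$. The point $p$ lies on a unique segment joining a point $y(p)$ of this face to the opposite face, and $y(p)$ is continuous in $p$. Put
$$\psi(p,t)=y(p)+\tfrac tb\,(p-y(p)),\qquad 0\leq t\leq b.$$
Then $r(\psi(p,t))=t$, and for $t>0$ the map $\psi(\cdot,t)$ is a bijection from $P$ onto $\{r=t\}$. By uniform continuity there is $0<\eta_0<\min(b,s)$ such that $\psi(p,t)$ and $\psi(p,0)$ are at distance at most $s$ in $Q$ for all $p$ and all $t\leq\eta_0$. We may identify $P$ with a simplicial complex with rational vertices.

Now apply this over the field of germs at $0^+$ of definable functions. Take for $s$ the germ of the identity, and for $Q$ the generic fiber $\{\delta=s\}$ of $\tX$. The objects obtained are germs of definable families indexed by $s$, and the properties just listed hold for all small real $s>0$ \cite[Chapter 5]{Co}. A bounded definable one-parameter family of continuous maps is jointly continuous outside finitely many values of the parameter \cite[Chapter 6, \S2]{vdD}. This gives (a)--(c) for small $s_0$.

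Finally, Hardt's theorem partitions the $(s,t)$-plane into finitely many definable sets, on each of which the definable type of $\{\delta\leq s,\ r=t\}$ is constant. One of them contains a region $\{0<s<s_1,\ 0<t<\eta_1(s)\}$, with $\eta_1>0$ definable. Decreasing $s_0$ and $\eta_0$ gives (d).
\end{proof}

\begin{definition}
Let $\theta$ be a continuous, strictly increasing, definable function on $[0,1]$ with $\theta(0)=0$, and let $\eta$ be its inverse. We call $\theta$ \emph{admissible} if $3\eta\leq\eta_0$ near $0$ for some choice of the data in Lemma \ref{lem:cyl}. The \emph{thin zone} and the \emph{thick zone} are then the germs at $0$ of
$$X_F=\{x\in X\mid \dist(x,c(L_F))\leq|x|\,\theta(|x|)\}\quad\text{and}\quad X_G=X\setminus X_F.$$
We put $\tX_G=\{\delta>\theta(r)\}\subset\tX$. Near $L_0X$, this open set is $X_G\cup L_G$.
\end{definition}

\begin{remark}
Admissible functions exist: take $\eta=\eta_0/3$ near $0$. In a polynomially bounded structure, $\eta_0(s)\geq s^N$ near $0$ for some $N$. So $\theta(t)=at^{\beta-1}$ is admissible for every $a>0$ and every rational $\beta>1$ close enough to $1$. This gives the zones of \cite{BFG}.
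\end{remark}

We always decrease $s_0$ so that $\eta$ is defined and $3\eta\leq\eta_0$ on $(0,s_0)$. Then
$$\tX_G\cap\{\delta<s_0\}=\{0<\delta<s_0,\ r<\eta(\delta)\}.$$
Every point of $\tX_G$ close to $L_0X$ is joined to $L_G$ by a short path in $\tX_G$. Near $L_F$ we use $t\mapsto\Psi(p,s,t)$, and elsewhere local path connectedness. Hence the multiplicity has at most one extension to a locally constant function on the germ of $\tX_G$ along $L_0X$. Such an extension exists: give $\Psi(p,s,t)$ the multiplicity of $\Psi(p,s,0)$, and glue this with a locally constant extension to a neighborhood of the compact set $L_0X\cap\{\delta\geq s_0/2\}$. We write $X_G^m$ for the part of $X_G$ where the extension equals $m$.

\begin{theorem}[Invariance of the Thin-Thick Decomposition]\label{thm:main}
Let $(X,0)$ and $(Y,0)$ be closed definable germs, decomposed by means of any admissible functions. Every blow-spherical homeomorphism $h$ from $(X,0)$ to $(Y,0)$ is isotopic, through blow-spherical homeomorphisms equal to $h$ on $L_0X$, to a blow-spherical homeomorphism $h'$ such that, as germs at $0$,
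$$h'(X_F)=Y_F,\qquad h'(X_G)=Y_G,\qquad h'(X_G^m)=Y_G^m\quad\text{for all }m.$$
\end{theorem}

The proof uses two results on topological manifolds. The first is a form of the double suspension theorem.

\begin{theorem}[\cite{Ca,Ed}]\label{thm:CE}
If a compact polyhedron $P$ is a homology manifold without boundary, then $P\times\R$ is a topological manifold.
\end{theorem}

A proper surjection between manifolds is \emph{cell-like} if each fiber can be contracted to a point within each of its neighborhoods.

\begin{theorem}[\cite{Si,Qu}]\label{thm:SQ}
Let $f:F\to B$ be a cell-like map between metric topological manifolds of the same dimension, without boundary, and let $\epsilon:B\to(0,\infty)$ be continuous. There is a homotopy $(f_\tau)_{0\leq\tau<3}$ with $f_0=f$ such that $f_\tau$ is a homeomorphism for $\tau>0$, the map $(z,\tau)\mapsto(f_\tau(z),\tau)$ is proper, and $\dist(f_\tau(z),f(z))<\epsilon(f(z))$.
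\end{theorem}

Approximation of $f$ by homeomorphisms is due to Siebenmann in dimensions other than $4$ and to Quinn in dimension $4$. The extra hypothesis in dimension $3$, which excludes fake cells, holds by Perelman's theorem \cite{MT}. The homotopy is obtained by joining successive approximations, using local contractibility of the homeomorphism group in the majorant topology \cite{Ce,EK}.

\medskip
Let $\hat X$ be the space obtained by cutting $\tX\setminus L_F$ along $L_G$. Thus a neighborhood $J_m$ of a simple direction is replaced by the disjoint union of its closed pages. The construction is topologically invariant, because the pages are the closures of the local components of $\tX\setminus L_0X$. The projection $\pi:\hat X\to\tX\setminus L_F$ is proper, and it is a homeomorphism over $\tX\setminus L_0X$. Near $\hat L=\pi^{-1}(L_G)$, the space $\hat X$ is a $d$-manifold with boundary $\hat L$.

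\begin{definition}
Let $O$ be an open neighborhood of $L_F$ in $L_0X$, and let $\hat B=\pi^{-1}(O\setminus L_F)$. A \emph{pinched collar} over $O$ is an open embedding $\chi:\hat B\times[0,3)\to\hat X$ with $\chi(b,0)=b$ and with the following property.
\begin{itemize}
\item[$(*)$] For any sequence $(b_j,\tau_j)$, the points $\pi(b_j)$ tend to $L_F$ if and only if the points $\pi\chi(b_j,\tau_j)$ do. In that case $|\pi\chi(b_j,\tau_j)-\pi(b_j)|\to0$.
\end{itemize}
The \emph{inner part} of $\chi$ is the set $\pi\chi(\hat B\times[0,1))$.
\end{definition}

\begin{proposition}\label{prop:collar}
For every small $s_0$, the set $\tX_G\cap\{\delta<s_0\}$ is the inner part of a pinched collar lying over $\{\delta<s_0,\ r<s_0\}$.
\end{proposition}

\begin{proof}
Put $U=\{0<\delta<s_0,\ r<3\eta(\delta)\}$ and $B=U\cap L_0X$, and let $\hat U$, $\hat B$ be their preimages in $\hat X$. Let $F=P\times(0,s_0)$ and define
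$$q:F\times[0,3)\to U,\qquad q(p,s,\tau)=\Psi(p,s,\tau\eta(s)).$$
The functions $\delta$ and $r/\eta(\delta)$ recover $s$ and $\tau$, and $P$ is compact, so $q$ is proper. By Lemma \ref{lem:cyl}(b) it maps $F\times(0,3)$ homeomorphically onto $U\setminus B$.

The space $F$ is locally connected. If $Z\subset F$ is small and connected and $\tau$ is small, then $q(Z\times(0,\tau))$ lies in a single page. So $q$ lifts to a continuous proper map $\hat q:F\times[0,3)\to\hat U$. Its image is closed and dense, hence $\hat q$ is a surjective quotient map. In other words, $\hat U$ is the open mapping cylinder of the proper surjection
$$f=\hat q(\cdot,0):F\to\hat B.$$

\noindent{\bf Claim.} {\it The space $F$ is a $(d-1)$-manifold and $f$ is cell-like.}

\begin{proof}[Proof of the Claim]
For $z\in F$ and small $\tau>0$, the point $\hat q(z,\tau)$ lies in the interior of a page. Therefore $F\times(0,3)\cong P\times\R^2$ is a $d$-manifold, and $\hat U$ is a manifold with boundary $\hat B$. It follows that $P$ is a homology $(d-2)$-manifold. By Theorem \ref{thm:CE}, $F$ is a manifold.

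Let $V\subset\hat B$ be open and contractible. The set $\hat q(f^{-1}(V)\times[0,3))$ is open in $\hat U$, so it is a manifold with boundary $V$. It deformation retracts onto $V$. By the collar theorem \cite{Br} it is also homotopy equivalent to its interior $f^{-1}(V)\times(0,3)$. Thus $f^{-1}(V)$ is contractible. Since $f$ is proper, such sets form a basis of neighborhoods of each fiber.
\end{proof}

Give $\hat B$ a metric for which $\pi$ is $1$-Lipschitz, and apply Theorem \ref{thm:SQ} with $\epsilon=\frac12\,\delta\circ\pi$. The maps $(z,\tau)\mapsto(f_\tau(z),\tau)$ and $\hat q$ are proper surjections with the same fibers. Hence
$$\chi(f_\tau(z),\tau)=\hat q(z,\tau)$$
defines a homeomorphism $\chi:\hat B\times[0,3)\to\hat U$ with $\chi(b,0)=b$. Its inner part is $U\cap\{r<\eta(\delta)\}$, as required.

To check $(*)$, let $z=(p,s)$, $b=f_\tau(z)$ and $x=\pi\chi(b,\tau)$. Then $\delta(x)=s$ and $r(x)<s$. The point $\pi f(z)=\Psi(p,s,0)$ is within $s/2$ of $\pi(b)$ and, by Lemma \ref{lem:cyl}(c), within $s$ of $x$. So
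$$s/2\leq\delta(\pi(b))\leq 3s/2\qquad\text{and}\qquad|x-\pi(b)|\leq 3s/2 .$$
Thus each of $x$ and $\pi(b)$ tends to $L_F$ exactly when $s\to0$, and $(*)$ follows.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $\chi_1,\chi_2$ be pinched collars with inner parts $I_1,I_2$. There is a homeomorphism $g$ of $\tX$, isotopic to the identity relative to $L_0X$, such that $g(I_1)$ and $I_2$ coincide near $L_F$.
\end{lemma}

\begin{proof}
Let $\chi_i$ be defined over $O_i$. Choose a continuous function $\lambda:L_0X\to[0,1]$ which equals $1$ near $L_F$ and has support in $O_1\cap O_2$. We also regard it as a function on $\hat L$. Form $X^+$ by attaching
$$\{(b,\tau)\mid b\in\hat L,\ -\lambda(b)\leq\tau\leq0\}$$
to $\hat X$ along $\hat L\times0$, and put $\chi_i(b,\tau)=(b,\tau)$ for $\tau\leq0$. Define $e_i:\hat X\to X^+$ by
$$e_i(\chi_i(b,\tau))=\begin{cases}\chi_i(b,\tau-\lambda(b))&\text{if }0\leq\tau\leq\lambda(b),\\ \chi_i(b,2\tau-2\lambda(b))&\text{if }\lambda(b)\leq\tau\leq2\lambda(b),\end{cases}$$
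and by the identity elsewhere. By $(*)$, the set $\chi_i(\pi^{-1}(\supp\lambda)\times[0,2])$ is closed in $\hat X$. So $e_i$ is a homeomorphism.

The homeomorphism $g=e_2^{-1}e_1$ of $\hat X$ satisfies
\begin{equation}\label{eq:g}
g(\chi_1(b,\tau))=\chi_2(b,\tau)\qquad\text{for }0\leq\tau\leq\lambda(b).
\end{equation}
It fixes $\hat L$ pointwise, so it descends to a homeomorphism of $\tX\setminus L_F$. It moves each point along at most one fiber of $\chi_1$ and then at most one fiber of $\chi_2$. By $(*)$, $|g(x)-x|\to0$ as $x$ tends to $L_F$, and the same holds for $g^{-1}$. Hence $g$ extends by the identity on $L_F$ to a homeomorphism of $\tX$.

If $\pi\chi_i(b,\tau)$ is close to $L_F$, then $\lambda(b)=1$ by $(*)$. So \eqref{eq:g} shows that $g(I_1)=I_2$ near $L_F$. Replacing $\lambda$ by $t\lambda$, $0\leq t\leq1$, gives the isotopy; the estimate near $L_F$ is uniform in $t$.
\end{proof}

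\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:collar} to $X$ and to $Y$. Choose the collar of $Y$ over a compact subset of the image of $h$. The map $h^{-1}$ respects the non-simple directions and the cutting construction, and it is uniformly continuous on that subset. So it carries the collar of $Y$ to a second pinched collar of $X$.

Lemma \ref{lem:unique} gives $g$ such that $g(\tX_G)$ and $h^{-1}(\tY_G)$ coincide near $L_F$. Both sets are neighborhoods of every point of $L_G$, so they coincide near all of $L_0X$. Therefore $h'=h\circ g$ maps $X_G$ onto $Y_G$ and $X_F$ onto $Y_F$. It preserves the multiplicity on $L_G$. By uniqueness it preserves the locally constant extension, that is, $h'(X_G^m)=Y_G^m$.
\end{proof}

\begin{remark}
With $h$ the identity, the theorem says that the decomposition does not depend on $\theta$, up to isotopy. The conclusion on the thin zones also holds for representatives. For small $\epsilon$, the sets $X_F\cap\{|x|<\epsilon\}$ and $Y_F\cap\{|y|<\epsilon\}$ are open cones. Two open cone neighborhoods of a point in a locally compact Hausdorff space are homeomorphic by a map fixing that point \cite{Kw}. So these two sets are homeomorphic, with $0$ going to $0$.
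\end{remark}

\begin{corollary}\label{cor:links}
Let $N,N'$ be compact definable sets of positive dimension. They are homeomorphic to the links of the thin zones of two blow-spherically equivalent germs if and only if the cones over $N$ and $N'$ have homeomorphic germs at the vertex.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{thm:main} and the local conic structure of definable sets. For the converse, consider the horn
$$X=\{(t^2y,t)\mid y\in N,\ t\geq0\}.$$
It is a topological cone with link $N$. Its tangent link is one point, which is not simple because $d\geq2$. So $P$ is empty in Lemma \ref{lem:cyl}, and $X_F=X$. Moreover $\tX\to X$ is a homeomorphism near that point. Hence any homeomorphism between the germs of the horns over $N$ and $N'$ is blow-spherical.
\end{proof}

\begin{remark}\label{rem:milnor}
Take for $N$ and $N'$ Nash models of $L(7,1)\times S^4$ and $L(7,2)\times S^4$. These manifolds are h-cobordant \cite{Mi}. So $N\times\R$ and $N'\times\R$ are homeomorphic by a map respecting the ends \cite{St}, and the two cones are homeomorphic. But $N$ and $N'$ are distinguished by Reidemeister torsion \cite{Mi}, which is a topological invariant \cite{Ch}. The two horns are therefore blow-spherically equivalent semialgebraic isolated singularities whose thin zones have non-homeomorphic links. In particular $h'$ cannot in general preserve $r$. By the next section, it cannot in general be definable.
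\end{remark}

\section{Definable Case}

For definable equivalences the phenomenon of Remark \ref{rem:milnor} disappears.

\begin{proposition}\label{prop:def}
If there is a definable blow-spherical homeomorphism $h$ from $(X,0)$ to $(Y,0)$, then the links of $X_F$ and $Y_F$ are definably homeomorphic.
\end{proposition}

We use Shiota's o-minimal Hauptvermutung \cite{Sh1,Sh2}: if a definable homeomorphism between compact polyhedra carries finitely many given subpolyhedra onto subpolyhedra, then some PL homeomorphism gives them the same images.

\begin{proof}
Let $Q\supset Q_1$ be compact definable sets and let $f\geq0$ be continuous and definable on $Q$.

\smallskip
\noindent{\bf Claim.} {\it For small $a>0$, the definable types of the pair $(\{f\leq a\},\{f\leq a\}\cap Q_1)$ and of the set $\{f=a\}$ depend only on the definable type of $(Q,Q_1,f^{-1}(0))$.}

\smallskip
Indeed, triangulate $(Q,Q_1)$ so that $f$ is affine on the simplices. Then $\{f\leq a\}$ is a regular neighborhood of $f^{-1}(0)$ in the pair $(Q,Q_1)$, with frontier $\{f=a\}$. The claim follows from the Hauptvermutung and the uniqueness of regular neighborhoods \cite{RS}.

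Take for $Q$ a compact definable neighborhood of $L_0X$ in the domain of $h$, with $Q_1=L_0X$ and $f=\max(\delta,r)$. The zero set of $f$ is $L_F$. By the claim, for small $s$ the pair formed by $Q_s=\{f\leq s\}$ and $Q_s\cap L_0X$ is definably homeomorphic to the corresponding pair for $Y$. Fix such an $s$ and apply the claim again, now to the function $r$ on $Q_s$. For small $t$, the set $\{\delta\leq s,\ r=t\}$ is definably homeomorphic to the corresponding set for $Y$. By Lemma \ref{lem:cyl}(d), these sets are definably homeomorphic to the links $\{\delta\leq\theta(t),\ r=t\}$ of the respective thin zones.
\end{proof}

\section{Lipschitz Case}

Let $(X,0)$ again be any closed definable germ, and put $C=T_0X$. Distances are Euclidean unless stated otherwise.

\begin{definition}
A direction $v\in L_0X$ is \emph{conical} if there are a closed definable cone $E$ in some Euclidean space, a germ of definable bi-Lipschitz embedding $\varphi:(E,0)\to(X,0)$, and an open neighborhood $V$ of $v$ in $S^{n-1}$, such that $\varphi(E)$ contains the germ of $X\cap c(V)$ at $0$.
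\end{definition}

\begin{theorem}\label{thm:lip}
Let $A\subset L_0X$ be a compact set of conical directions. There are open neighborhoods $W'\subset W$ of $A$ in $S^{n-1}$ and a germ of definable bi-Lipschitz embedding
$$H:(C\cap c(W),0)\to(X,0),\qquad H(x)=x+o(|x|),$$
whose image contains the germ of $X\cap c(W')$. In particular, $(X,0)$ is definably bi-Lipschitz homeomorphic to its tangent cone if and only if all its directions are conical.
\end{theorem}

We first normalize the charts, using the tangent map as in \cite{BL}.

\begin{lemma}\label{lem:normal}
If $v$ is conical, we can choose $(E,\varphi,V)$ with $C\cap c(V)\subset E\subset C$ and $\varphi(x)=x+o(|x|)$.
\end{lemma}

\begin{proof}
The limit $d\varphi(w)=\lim_{t\to0^+}\varphi(tw)/t$ exists by o-minimality. It is uniform on bounded sets, because the maps involved have a common Lipschitz constant. So $d\varphi:E\to C$ is a definable, positively homogeneous, bi-Lipschitz embedding. A nonzero point $y\in C\cap c(V)$ is a limit of points $\varphi(w_j)/t_j$ with $t_j\to0^+$. The sequence $w_j/t_j$ is bounded, and any of its limit points $w$ satisfies $d\varphi(w)=y$. Now replace $E$ by $d\varphi(E)$ and $\varphi$ by $\varphi\circ(d\varphi)^{-1}$.
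\end{proof}

For such a chart put $\varphi_\lambda(x)=\varphi(\lambda x)/\lambda$ for $0<\lambda\leq1$, and $\varphi_0(x)=x$. The next lemma says that this family has finite length, uniformly in $x$.

\begin{lemma}\label{lem:length}
There is a continuous, strictly increasing, definable function $\omega$ with $\omega(0)=0$ such that, for all small $\epsilon>0$, all $x\in E$ with $|x|\leq\epsilon$ and all $\lambda,\lambda'\in[0,1]$,
$$|\varphi_\lambda(x)-\varphi_{\lambda'}(x)|\leq|x|\,|\omega(\lambda\epsilon)-\omega(\lambda'\epsilon)|.$$
\end{lemma}

\begin{proof}
For unit vectors $u\in E$ put $\psi_t(u)=\varphi(tu)/t$ and $\psi_0(u)=u$. These maps have a common Lipschitz constant $\Lambda$. Let $M(t)$ be the supremum over $u$ of $|\partial_t\psi_t(u)|$, where $\partial_t$ is the right derivative. It is finite for $t>0$. By definable choice there is a definable curve $u(t)$ with $|(\partial_t\psi_t)(u(t))|\geq M(t)/2$.

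The curves $u(t)$ and $\gamma(t)=\psi_t(u(t))$ are bounded and definable. So for small $t>0$ they are $C^1$ with monotone coordinates, and they have limits at $0$. The identity
$$\psi_{t+k}(u(t))-\psi_t(u(t))=\big[\psi_{t+k}(u(t))-\psi_{t+k}(u(t+k))\big]+\big[\gamma(t+k)-\gamma(t)\big]$$
gives $M(t)\leq2\Lambda|u'(t)|+2|\gamma'(t)|$. Hence $M\leq\omega'$ for
$$\omega(t)=t+2\Lambda\sum_j|u_j(t)-u_j(0)|+2\sum_j|\gamma_j(t)-\gamma_j(0)|.$$
Integrating, we get $|\psi_t(u)-\psi_{t'}(u)|\leq|\omega(t)-\omega(t')|$ for all $u$ and all small $t,t'\geq0$.

The function $t\omega'(t)$ is positive and definable. It tends to $0$ at $0$, since $\omega$ is bounded, so it is increasing near $0$. Thus $\omega(\lambda't)-\omega(\lambda t)$ increases with $t$ when $\lambda<\lambda'$. As $\varphi_\lambda(x)=|x|\,\psi_{\lambda|x|}(x/|x|)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
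The map $H$ will pass from $C$ to $X$ through the dilates of $X$, using each chart for a fraction of the way given by a partition of unity.

Choose normalized charts $(E_i,\varphi_i,V_i)$, $1\leq i\leq N$, such that the $V_i$ are open balls covering $A$. Let $\Lambda\geq1$ be a common bi-Lipschitz constant. Let $\omega$ be the sum of the functions given by Lemma \ref{lem:length}; it serves for all the charts. Choose semialgebraic Lipschitz functions $\mu_i\geq0$ on $S^{n-1}$, with $\supp\mu_i\subset V_i$, whose sum is $1$ on an open semialgebraic neighborhood $W$ of $A$. Extend them to $\R^n\setminus0$ by homogeneity of degree $0$, and put $\tau_0=0$ and $\tau_i=\mu_1+\dots+\mu_i$. Let $W'$ be an open neighborhood of $A$ with closure in $W$.

For $y\neq0$ let $D_y$ be the closed ball of center $y$ and radius $\rho|y|$. We fix $0<\rho\leq1/4$ and $\ell>0$ such that:
\begin{itemize}
\item if $\mu_i$ does not vanish identically on $D_y$, then $D_y\subset c(V_i)$;
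\item if $y\in c(W')$, then $D_y\subset c(W)$;
\item each $\tau_i$ is $(\ell/|y|)$-Lipschitz on $D_y$.
\end{itemize}
Put $K=8N\ell\Lambda^{2N}$. Only now do we choose $\epsilon>0$, so small that $\kappa=\omega(\epsilon)$ satisfies
$$32N\kappa\leq\rho\qquad\text{and}\qquad K\kappa\leq1/2.$$

For $\tau\in[0,1]$ define $\lambda\in[0,1]$ by $\omega(\lambda\epsilon)=\tau\kappa$. Put $\varphi_i^\tau=(\varphi_i)_\lambda$ and $X^\tau=\lambda^{-1}X$, with $X^0=C$. Note that $X^1=X$. Each $\varphi_i^\tau$ is a $\Lambda$-bi-Lipschitz embedding of $E_i\cap\{|w|\leq\epsilon\}$ into $X^\tau$, and by Lemma \ref{lem:length}
\begin{equation}\label{eq:speed}
|\varphi_i^\tau(w)-\varphi_i^\sigma(w)|\leq\kappa\,|w|\,|\tau-\sigma|.
\end{equation}
In particular $|w|\leq2|\varphi_i^\tau(w)|$. If $\epsilon$ is small enough, the image of $\varphi_i^\tau$ contains $X^\tau\cap c(V_i)\cap\{|x|\leq\epsilon/2\}$ for every $\tau$. So the map
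$$S_i^{\sigma,\tau}=\varphi_i^\tau\circ(\varphi_i^\sigma)^{-1}$$
is defined on $X^\sigma\cap c(V_i)\cap\{|x|\leq\epsilon/2\}$ and takes values in $X^\tau$. It moves a point $x$ by at most $2\kappa|x|$. Moreover
\begin{equation}\label{eq:step}
|S_i^{\sigma,\tau}(x)-S_i^{\sigma',\tau'}(x')|\leq\Lambda^2|x-x'|+2\Lambda^2\kappa|x'|\,\big(|\sigma-\sigma'|+|\tau-\tau'|\big).
\end{equation}
Indeed, write $x=\varphi_i^\sigma(w)$ and $x'=\varphi_i^{\sigma'}(w')$. By \eqref{eq:speed} we have $|w-w'|\leq\Lambda(|x-x'|+\kappa|w'||\sigma-\sigma'|)$, and the left side of \eqref{eq:step} is at most $\Lambda|w-w'|+\kappa|w'||\tau-\tau'|$.

For $z\in c(W)\setminus0$, a \emph{$z$-chain} is a sequence $x_0,\dots,x_N$ with $x_i\in X^{\tau_i(z)}$ such that
$$x_i=x_{i-1}\ \text{ if }\mu_i(z)=0,\qquad x_i=S_i^{\tau_{i-1}(z),\tau_i(z)}(x_{i-1})\ \text{ otherwise}.$$
It starts in $C$, ends in $X$, and is determined by either endpoint.

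\smallskip
\noindent{\bf Claim.} {\it Let $0<|y|\leq\epsilon/4$ and $z,z'\in D_y\cap c(W)$. Every point of $C$ (resp.\ of $X$) within $\rho|y|/2$ of $y$ is the first (resp.\ last) point of a $z$-chain contained in $D_y$, and this chain satisfies $|x_N-x_0|\leq\rho|y|/8$. A $z$-chain $(x_i)$ and a $z'$-chain $(x_i')$ contained in $D_y$ satisfy}
\begin{align}
|x_N-x_N'|&\leq\Lambda^{2N}|x_0-x_0'|+K\kappa|z-z'|,\label{eq:fwd}\\
|x_0-x_0'|&\leq\Lambda^{2N}|x_N-x_N'|+K\kappa|z-z'|.\label{eq:bwd}
\end{align}

\begin{proof}[Proof of the Claim]
If $\mu_i(z)\neq0$ then $D_y\subset c(V_i)$. So the $i$-th step, forward or backward, is defined at the relevant points of $D_y$, and it moves them by at most $4\kappa|y|$. Since $4N\kappa\leq\rho/8$, the chain can be continued to the other end without leaving $D_y$.

If $\mu_i(z)=\mu_i(z')=0$, the $i$-th step changes neither chain. Otherwise $D_y\subset c(V_i)$, and \eqref{eq:step} applies to both chains, because $S_i^{\tau,\tau}$ is the identity. It gives
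$$|x_i-x_i'|\leq\Lambda^2|x_{i-1}-x_{i-1}'|+8\Lambda^2\ell\kappa|z-z'|,$$
and the same inequality with $i$ and $i-1$ exchanged. Iterating proves \eqref{eq:fwd} and \eqref{eq:bwd}.
\end{proof}

For $x\in C\cap c(W)$ with $0<|x|\leq\epsilon/4$, let $H(x)$ be the last point of the $x$-chain starting at $x$. Put $H(0)=0$. The map $H$ is definable and $|H(x)-x|\leq\rho|x|/8$. Since $|\varphi_i^\tau(w)-w|\leq|w|\,\omega(|w|)$ for all $\tau$, we also have $H(x)=x+o(|x|)$.

We show that $H$ is bi-Lipschitz. Let $|x'|\leq|x|$. If $|x-x'|\leq\rho|x|/2$, the claim with $y=z=x$ and $z'=x'$ gives
$$\tfrac12\Lambda^{-2N}|x-x'|\leq|H(x)-H(x')|\leq(\Lambda^{2N}+1)|x-x'|.$$
Otherwise $|H(x)-H(x')|$ differs from $|x-x'|$ by at most $\rho|x|/4\leq|x-x'|/2$.

Finally let $y\in X\cap c(W')$ with $0<|y|\leq\epsilon/8$. For $z\in D_y$ let $\Gamma(z)$ be the first point of the $z$-chain ending at $y$. By the claim, $\Gamma$ maps $D_y$ into $D_y\cap C$, and by \eqref{eq:bwd} it is a contraction. Its fixed point $z$ lies in $C\cap c(W)$ and satisfies $H(z)=y$.

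If $A=L_0X$, then $c(W)$ contains $C$ and $c(W')$ contains the germ of $X$. This gives the last assertion, whose converse is immediate.
\end{proof}

We return to the question from \cite{BFG}. Suppose that $X\setminus0$ is a topological $d$-manifold near $0$. The germ is \emph{locally metrically conical} if every $v\in L_0X$ has the following property. There are a round cone $E=\{(w',w_d)\in\R^d\mid |w'|\leq aw_d,\ w_d\geq0\}$, with $a>0$, and a germ of definable bi-Lipschitz embedding $\varphi:(E,0)\to(X,0)$ which takes the axis of $E$ to an arc tangent to $v$. Recall that $X$ is \emph{normally embedded} if its inner and outer metrics are bi-Lipschitz equivalent.

\begin{corollary}\label{cor:question}
A normally embedded, locally metrically conical germ is definably bi-Lipschitz homeomorphic to its tangent cone. In particular it is metrically conical.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:lip} it suffices to show that each $v\in L_0X$ is conical. Let $E'$ be the intersection of $E$ with a small closed ball about $0$, and let $\gamma(t)=\varphi(0,t)$. By invariance of domain, $\varphi$ maps the interior of $E'$ onto an open subset of $X$. So the frontier of the compact set $\varphi(E')$ in $X$ lies in $\varphi(\partial E')$. For some $a_1>0$ and all small $t$, this frontier is at distance at least $a_1t$ from $\gamma(t)$.

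Since $X$ is normally embedded, there is $a_2>0$ such that each point of $X$ within $a_2t$ of $\gamma(t)$ is joined to $\gamma(t)$ by a path in $X$ shorter than $a_1t$. Such a point lies in $\varphi(E')$. As $\gamma(t)=ktv+o(t)$ for some $k>0$, these points cover the germ of $X\cap c(V)$ for a small neighborhood $V$ of $v$.
\end{proof}

\begin{remark}
Every closed semialgebraic germ has a normal embedding $X'$, which is semialgebraically bi-Lipschitz homeomorphic to it for the inner metric \cite{BM}. Applying the corollary to $X'$ answers the question for the inner metric of an arbitrary semialgebraic isolated singularity, provided that the directions are those of $X'$. This proviso is necessary. Consider the union in $\R^3$ of the plane $\{z=0\}$ and the horn $\{y^2+(z-2x^2)^2=x^4,\ x\geq0\}$, which meet only at $0$. Its tangent cone is the plane, so a sector passes through every tangent direction. Yet the union is not metrically conical, because one component of the punctured germ is a surface of density zero.
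\end{remark}

\end{document}
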